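\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\w{\wedge}

\title{Non-K\"ahler Calabi--Yau cohomology tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese asked whether a complex structure with trivial canonical bundle on a torus must be a complex torus. We show that the cohomological form of this question has a negative answer, in every dimension $n\geq3$, as soon as one prime is inverted. The integral question is left open.
\end{abstract}

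\maketitle

\section{Introduction}

A compact K\"ahler manifold with the integral cohomology ring of a torus is a complex torus (see \cite{Cat}). Without the K\"ahler assumption this fails, since Blanchard \cite{Bla} and Sommese \cite{Som} found other complex structures on real tori. Their examples have negative Kodaira dimension.

This led Catanese to ask whether a compact complex manifold with trivial canonical bundle and the homotopy type of a torus is a complex torus (see \cite{COP} and \cite[Question 47.5]{OV}). Catanese, Oguiso and Peternell \cite{COP} proved that this is so for threefolds with a non-constant meromorphic function.

Here we consider the question after inverting an integer $m$. On the topological side we ask for the cohomology ring of a torus over $\Z[1/m]$. On the holomorphic side we ask that $K_X^{m}$ be trivial, so that $X$ is Calabi--Yau in the sense of \cite{Tos}. For K\"ahler manifolds these two conditions still characterize complex tori, and so they do for all curves and surfaces (Proposition \ref{rigid}). We prove that they fail to do so in every other dimension and for every $m\geq 2$.

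\begin{theorem}\label{thm1}
Let $m\geq2$ and $n\geq3$. There are a compact complex manifold $X$ of dimension $n$ and a smooth map $f\colon X\to T^{2n}$ such that
\begin{enumerate}
\item $K_X$ has order exactly $m$ in ${\rm Pic}(X)$;
\item $f^*\colon H^*(T^{2n};\Z[1/m])\to H^*(X;\Z[1/m])$ is an isomorphism;
\item $X$ carries a Chern--Ricci flat balanced metric, but does not satisfy the $\partial\bar\partial$-lemma.
\end{enumerate}
In addition, any one of the following can be arranged.
\begin{enumerate}
\item[(a)] $X$ is aspherical.
\item[(b)] Given $r\geq1$ with $n\geq 2r+5$, the map $f$ induces isomorphisms on $\pi_1,\dots,\pi_r$.
\item[(c)] For $m=1806$, $X$ is aspherical and $H_j(X;\Z)\cong H_j(T^{2n};\Z)$ for all $j$.
\end{enumerate}
\end{theorem}

The examples are collected in table \ref{tab}. All of them have non-constant meromorphic functions, so the threefold theorem of \cite{COP} does not survive localization.

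Case (b) also gives non-K\"ahler $n$-folds with \emph{trivial} canonical bundle, fundamental group $\Z^{2n}$ and $\pi_2=\dots=\pi_r=0$, for any prescribed $r$ (Remark \ref{cover}).

We stress that Theorem \ref{thm1} falls short of Catanese's original question. Our manifolds are not homotopy tori and their canonical bundles are not trivial. Remark \ref{limit} explains why the construction cannot reach that case.

The proof combines two known devices. The first is to cancel the canonical bundle of a base against the negativity of a twistor family of tori. Over curves this goes back to Calabi \cite{Cal}, and it was developed by Fei \cite{Fei} and by Fei, Huang and Picard \cite{FHP}. Their bases have genus at least three and contribute too much cohomology. The second device is due to Debarre, Jiang, Lahoz and Sawin \cite{DJLS}. They obtain K\"ahler rational cohomology tori of positive Kodaira dimension by letting the Galois group of a branched cover act by translations on an auxiliary torus. We apply the second device to the first, over abelian varieties of any dimension. As far as we know, no rational cohomology torus with torsion canonical bundle, other than a complex torus, has appeared before.

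\section{Preliminaries}

\subsection{Cohomology tori}
All manifolds are connected.

\begin{definition}
A compact complex manifold $X$ of dimension $n$ is a \emph{rational cohomology torus} if the cup product $\bigwedge^*H^1(X;\Q)\to H^*(X;\Q)$ is an isomorphism. In this case $b_1(X)=2n$.
\end{definition}

The following standard Albanese argument marks the range in which no example can exist.

\begin{prop}\label{rigid}
Let $X$ be a rational cohomology torus of dimension $n$ with torsion canonical bundle. If $X$ satisfies the $\partial\bar\partial$-lemma, or if $n\leq2$, then $X$ is a complex torus.
\end{prop}

\begin{proof}
In both cases there are closed holomorphic $1$-forms $\alpha_1,\dots,\alpha_n$ which, together with their conjugates, give a basis of $H^1(X;\C)$. For surfaces this holds because $b_1$ is even (see \cite[Chapter IV]{BHPV}).

The product of these $2n$ classes is non-zero, so $\alpha_1\w\dots\w\alpha_n$ is a non-zero section of $K_X$. Some power of it is a non-zero section of a trivial bundle, hence it has no zeros. The periods of the $\alpha_j$ form a lattice in $\C^n$, and integration gives a local biholomorphism from $X$ to the quotient torus. Thus $X$ is a finite unramified cover of a complex torus.
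\end{proof}

\subsection{A family of tori over projective space}\label{family}
Let $k\geq2$, $V=\C^k$ and $h(u,v)=\sum u_j\bar v_j$. Let $\PP$ be the space of lines $\ell\subset V$, and let $\mathcal Q$ be the quotient bundle, with fibre $V/\ell$. The fibre of $\OO(1)$ at $\ell$ is $\ell^*$. Put
$$\mathcal E=\mathcal Q\oplus\OO(1),\qquad\text{so that}\qquad \det\mathcal E=\OO(2).$$
Every $v\in V$ defines a holomorphic section of $\mathcal E$, namely
$$\ell\longmapsto\big(v \bmod \ell,\ h(\cdot,v)|_\ell\big).$$
For fixed $\ell$ this is a real linear isomorphism $V\to\mathcal E_\ell$. Indeed it maps $\ell^\perp$ linearly onto $V/\ell$ and $\ell$ antilinearly onto $\ell^*$. The complex structure $J_\ell$ induced on $V$ equals $i$ on $\ell^\perp$ and $-i$ on $\ell$. In particular it is orthogonal for the Euclidean metric.

Let $\Lambda=\Z[i]^k$ and let $T=V/\Lambda$, regarded as a real torus. The quotient $Z=\mathcal E/\Lambda$ is a compact complex manifold diffeomorphic to $\PP\times T$. We shall use three of its properties.
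\begin{itemize}
\item The complex structure at $(\ell,t)$ is $J_\PP\oplus J_\ell$, because the sections $\PP\times\{t\}$ are holomorphic.
\item The torus $T$ acts holomorphically on $Z$ by translations.
\item The vertical tangent bundle of $Z\to\PP$ is the pull-back of $\mathcal E$, and this identification is invariant under translations.
\end{itemize}
For $k=2$ this is the family used by Blanchard and Sommese. In general it is a subfamily of the twistor space of $T$. Pull-backs of twistor families of flat tori are studied in \cite{BSV,WYZ}.

\section{Cyclic covers and twisted quotients}\label{construction}

Fix $m\geq2$ and put $\zeta=e^{2\pi i/m}$. The input of the construction is the following.

\begin{definition}\label{datum}
An \emph{admissible datum} consists of
\begin{enumerate}
\item an abelian variety $A$ of dimension $d\geq1$;
\item a divisor $D=\sum D_j$ on $A$, where the $D_j$ are smooth, non-empty and pairwise disjoint;
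\item positive divisors $a_j$ of $m$, at least one of which equals $1$;
\item a line bundle $L$ with $L^m\cong\OO(\sum a_jD_j)$;
\item a morphism $g\colon A\to\PP$ with $g^*\OO(2)\cong\OO(D)\otimes L^{-1}$.
\end{enumerate}
\end{definition}

Let $s$ be a section of $L^m$ with divisor $\sum a_jD_j$. Let $\pi\colon Y\to A$ be the normalization of the hypersurface $\{w^m=s\}$ in the total space of $L$. We regard $w$ as a section of $\pi^*L$. The substitution $w\mapsto\zeta w$ defines an automorphism $\tau$ of $Y$ of order $m$, and $Y/\langle\tau\rangle=A$.

\begin{lemma}\label{eta}
The variety $Y$ is smooth and connected. The bundle $K_Y\otimes(g\circ\pi)^*\OO(-2)$ has a nowhere vanishing section $\eta$ with $\tau^*\eta=\zeta\eta$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a non-zero holomorphic $d$-form on $A$, and let $\sigma$ be a section of $\OO(D)$ with divisor $D$. Set
$$\eta=w\cdot\pi^*(\alpha/\sigma).$$
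This is a meromorphic section of $K_Y\otimes\pi^*(L\otimes\OO(-D))$, which is the required bundle by condition (5). Clearly $\tau^*\eta=\zeta\eta$. Away from $D$ the map $\pi$ is unramified and $\eta$ has neither zeros nor poles.

Near a point of $D_j$ choose coordinates $(x,z)$ with $D_j=\{x=0\}$, and a frame of $L$ in which $s=x^{a_j}$. Put $m_j=m/a_j$. Then $Y$ is locally the disjoint union of the sheets
$$w^{m_j}=\varepsilon x,\qquad \varepsilon^{a_j}=1 .$$
Each sheet is smooth, with coordinates $(w,z)$. On it $w\,dx/x=m_j\,dw$, so $\eta$ is holomorphic and non-zero there as well.

Finally, every component of $Y$ maps onto $A$, and a point of $D_j$ with $a_j=1$ has a single preimage. Hence $Y$ is connected.
\end{proof}

Let $X'=Y\times_\PP Z$ be the pull-back of $Z$ by $g\circ\pi$. It is a complex manifold of dimension $n=d+k$, diffeomorphic to $Y\times T$. With $e_1$ the first basis vector of $V$, define
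$$\gamma(y,t)=\big(\tau y,\ t+e_1/m\big).$$
This map is holomorphic, since $g\circ\pi\circ\tau=g\circ\pi$. It generates a cyclic group $G$ of order $m$, which acts freely because it does so on $T$. We set
$$X=X'/G,\qquad T'=T/\langle e_1/m\rangle .$$
The map $\pi\times{\rm id}$ descends to
$$f\colon X\longrightarrow A\times T'\cong T^{2n}.$$

\begin{theorem}\label{main}
For every admissible datum the following hold.
\begin{enumerate}
\item $K_{X'}$ is trivial, and $K_X$ has order exactly $m$.
\item $f^*$ is an isomorphism on cohomology with coefficients in $\Z[1/m]$.
\item $X$ carries a Chern--Ricci flat balanced metric, and does not satisfy the $\partial\bar\partial$-lemma.
\item If $\pi$ induces isomorphisms on $\pi_1,\dots,\pi_r$, then so does $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $p\colon X'\to Y$ be the projection. By subsection \ref{family} there is an isomorphism
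$$K_{X'}\cong p^*\big(K_Y\otimes(g\circ\pi)^*\OO(-2)\big),$$
equivariant for both $\tau$ and the translations. So $\Omega=p^*\eta$ is a nowhere vanishing holomorphic $n$-form. It is $T$-invariant and satisfies $\gamma^*\Omega=\zeta\Omega$.

The holomorphic sections of $K_{X'}^j$ are the constant multiples of $\Omega^{j}$. Hence $K_X^j$ is trivial if and only if $\Omega^j$ is $G$-invariant, that is, if and only if $m$ divides $j$.

(2) Put $R=\Z[1/m]$. The order of $G$ is invertible in $R$, so by transfer
$$H^*(X;R)=H^*(Y\times T;R)^G,\qquad H^*(A;R)=H^*(Y;R)^{G}.$$
The cohomology of $T$ is free and $G$ acts trivially on it. Therefore
$$H^*(X;R)=H^*(Y;R)^G\otimes H^*(T;R)=H^*(A;R)\otimes H^*(T';R),$$
and this identification is given by $f^*$.

(3) Let $\omega_T$ be the $2$-form on $Y\times T$ which vanishes on horizontal vectors and restricts on $\{y\}\times T$ to the Euclidean K\"ahler form of $J_{g(\pi(y))}$. Its coefficients depend only on $y$. The form $\omega_T^k$ is a constant volume form on $T$, so it is closed.

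For a K\"ahler form $\omega_Y$ on $Y$, the sum $\omega=\omega_Y+\omega_T$ is a Hermitian form on $X'$, and
$$\omega^{n-1}=\binom{n-1}{d}\,\omega_Y^{d}\w\omega_T^{k-1}+\binom{n-1}{k}\,\omega_Y^{d-1}\w\omega_T^{k}.$$
The first term is closed because $\omega_Y^d$ has top degree on $Y$. The second is a product of closed forms. So $\omega$ is balanced.

Since $\Omega$ is $T$-invariant, $i^{n^2}\Omega\w\bar\Omega=\nu\w\omega_T^k$ for a volume form $\nu$ on $Y$, and $\nu$ is $\tau$-invariant. The pull-back of an ample class of $A$ is a $\tau$-invariant K\"ahler class on $Y$, because $\pi$ is finite. By Yau's theorem \cite{Yau} this class contains a unique K\"ahler form $\omega_Y$ such that $\omega_Y^d$ is a constant multiple of $\nu$. By uniqueness $\omega_Y$ is $\tau$-invariant. For this choice $\omega$ descends to $X$ and $|\Omega|_\omega$ is constant, so $\omega$ is Chern--Ricci flat.

By (1) and (2), $X$ is a rational cohomology torus whose canonical bundle is torsion and non-trivial. By Proposition \ref{rigid} it cannot satisfy the $\partial\bar\partial$-lemma.

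(4) The projection $X\to T'$ is a fibre bundle with fibre $Y$. The map $f$ is a map of bundles over $T'$ which restricts to $\pi$ on the fibres. As $T'$ is aspherical, $\pi_j(X)=\pi_j(Y)$ for $j\geq2$, and there is an exact sequence
$$1\to\pi_1(Y)\to\pi_1(X)\to\pi_1(T')\to1 .$$
The claim follows by comparison with the trivial bundle $A\times T'$.
\end{proof}

\section{Admissible data}\label{data}

\subsection{Ample branch divisors}\label{ample}
Let $m\geq 2$, $d\geq1$ and $k\geq d+1$. Take an abelian variety $A$ of dimension $d$ with an ample, globally generated line bundle $N$. By Bertini's theorem there is a smooth divisor $D\in|N^{2m}|$. We give it weight $a=1$ and put $L=N^2$. Then
$$\OO(D)\otimes L^{-1}\cong(N^{m-1})^2 .$$
Since $k>d$, general sections $s_1,\dots,s_k$ of $N^{m-1}$ have no common zero. They define a morphism $g\colon A\to\PP$ with $g^*\OO(1)=N^{m-1}$, which completes an admissible datum.

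\begin{lemma}\label{lef}
For this datum $\pi\colon Y\to A$ induces isomorphisms on $\pi_j$ for $1\leq j\leq d-2$.
\end{lemma}

\begin{proof}
The zero divisor $D'$ of $w$ is smooth, and $\pi$ maps it isomorphically onto $D$. It is ample, because $\pi$ is finite and $\OO(D')=\pi^*L$. By the Lefschetz theorem \cite{Bott}, both inclusions $D'\subset Y$ and $D\subset A$ induce isomorphisms on $\pi_j$ for $j\leq d-2$.
\end{proof}

\subsection{Five branch points on an elliptic curve}\label{five}
Let $A$ be an elliptic curve with distinct points $p_1,\dots,p_5$, and let
$$(m_1,\dots,m_5)=(2,3,7,43,1806),\qquad m=1806,\qquad a_j=m/m_j .$$
These numbers satisfy
\begin{equation}\label{syl}
\sum_{j=1}^5\frac1{m_j}=1,\qquad\qquad m_1m_2m_3m_4\Big(1-\sum_{j=1}^4\frac1{m_j}\Big)=1 .
\end{equation}
Put $D=\sum p_j$. By the first identity $\sum a_jp_j$ has degree $m$, so it has an $m$-th root $L$ of degree $1$. The bundle $\OO(D)\otimes L^{-1}$ has degree $4$, so it has a square root $M$ of degree $2$. The bundle $M$ is generated by two sections. Hence for every $k\geq2$ there is a morphism $g\colon A\to\PP$ with $g^*\OO(1)=M$. As $a_5=1$, the datum is admissible.

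Write $T=S^1\times T^{2k-1}$, where $S^1=\R e_1/\Z e_1$ has coordinate $t$. Then $X$ is diffeomorphic to $W\times T^{2k-1}$, where
$$W=(Y\times S^1)/G$$
is a closed oriented Seifert $3$-manifold over $A$.

\begin{lemma}\label{hom}
$H_1(W;\Z)\cong\Z^3$.
\end{lemma}

\begin{proof}
Remove small open discs around the $p_j$ to obtain $A^\circ\subset A$, and let $q_j$ be their positively oriented boundaries. The group $H_1(A^\circ)$ is free on two classes $\beta_1,\beta_2$ and on $q_1,\dots,q_4$, and $\sum_{j=1}^5 q_j=0$.

The part $W^\circ$ of $W$ over $A^\circ$ is a principal circle bundle. It is trivial, because $A^\circ$ retracts onto a graph. Let $u$ be the class of its fibre. The closed form $dt$ descends to $W$ and $\int_u dt=1$. So a class in $H_1(W^\circ)$ is determined by its projection to $A^\circ$ and by its period for $dt$.

Along $q_j$ the function $w$ is multiplied by $\zeta^{a_j}$. Therefore $q_j$ lifts to a class $Q_j\in H_1(W^\circ)$ of period $a_j/m=1/m_j$. By \eqref{syl} the class $\sum Q_j$ has projection $0$ and period $1$, so
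$$u=Q_1+\dots+Q_5 .$$
It follows that $Q_1,\dots,Q_5$, together with lifts of $\beta_1$ and $\beta_2$, form a basis of $H_1(W^\circ)$.

The part of $W$ over the $j$-th disc is a solid torus. Its meridian is the image of a small loop in $Y\times\{0\}$ around a point of $\pi^{-1}(p_j)$. This loop projects to $m_jq_j$ and has period $0$, so its class is $m_jQ_j-u$. Thus
$$H_1(W)\cong\Z^2\oplus{\rm coker}\,B,\qquad B={\rm diag}(m_1,\dots,m_5)-E,$$
where $E$ is the $5\times5$ matrix with all entries equal to $1$.

The leading principal minor of $B$ of size $l$ equals
$$m_1\cdots m_l\Big(1-\sum_{j\leq l}\frac1{m_j}\Big).$$
By \eqref{syl} it is $0$ for $l=5$ and $1$ for $l=4$. Hence ${\rm coker}\,B\cong\Z$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By Theorem \ref{main}, every admissible datum with $d+k=n$ gives a pair $(X,f)$ with properties (1), (2) and (3). It remains to choose the datum in each case.

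\subsection{Case (a)}
Use subsection \ref{ample} with $d=1$ and $k=n-1\geq2$. The curve $Y$ covers an elliptic curve, so it has positive genus. Hence $X'\cong Y\times T$ is aspherical, and so is its quotient $X$.

\subsection{Case (b)}
Use subsection \ref{ample} with $d=r+2$ and $k=n-d$. The condition $k\geq d+1$ is exactly $n\geq2r+5$. Lemma \ref{lef} and Theorem \ref{main}(4) show that $f$ induces isomorphisms on $\pi_1,\dots,\pi_r$.

\subsection{Case (c)}
Use subsection \ref{five} with $k=n-1$. As in case (a), $X$ is aspherical. By Lemma \ref{hom} and Poincar\'e duality, $W$ has the integral homology groups of $T^3$. By the K\"unneth formula, $X\cong W\times T^{2n-3}$ has those of $T^{2n}$. This completes the proof. \qed

\begin{rem}\label{cover}
In case (b) the cover $X'\cong Y\times T$ has trivial canonical bundle. By Lemma \ref{lef} it has $\pi_1\cong\Z^{2n}$ and $\pi_j=0$ for $2\leq j\leq r$. It is not K\"ahler, since averaging over $G$ would give a K\"ahler metric on $X$.

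On the other hand $X'$ is not a rational cohomology torus. The class of $\Omega$ is non-zero, because $\int\Omega\w\bar\Omega\neq0$, and it is not $G$-invariant. But $G$ acts trivially on $H^1(X';\C)$, since $b_1(X')=b_1(X)$.
\end{rem}

\begin{rem}\label{limit}
The prime factors of $m$ have to be inverted in this construction. The map $\pi$ is totally ramified at some point, so it factors through no non-trivial unramified cover of $A$ and is surjective on $\pi_1$. Then $f$ is surjective on $\pi_1$ too. Since $b_1(X)=2n$, it is an isomorphism on $H^1(\,\cdot\,;\Z)$.

But $f$ has degree $\pm m$. So the product of a basis of $H^1(X;\Z)$ is $m$ times a generator of $H^{2n}(X;\Z)$, and $H^*(X;\Z)$ is not an exterior algebra, even in case (c). If one drops the branched cover and takes $Y=A$, the canonical bundle becomes the pull-back of $g^*\OO(-2)$. This is trivial only for constant $g$, which gives a complex torus.
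\end{rem}

\section{Table of examples}

Table \ref{tab} lists the manifolds of Theorem \ref{thm1}. In the first row we take $\deg N=2$. The genera follow from Lemma \ref{eta}, which gives $2\,{\rm genus}(Y)-2=m\deg g^*\OO(2)$.

\begin{table}[h]
\centering
\caption{Calabi--Yau rational cohomology tori}\label{tab}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|l|l|}
\hline
Case & $n$ & Order of $K_X$ & $Y$ & Topology of $X$\\
\hline
(a) & $\geq3$ & any $m\geq2$ & genus $2m(m-1)+1$ & aspherical\\
\hline
(b) & $\geq2r+5$ & any $m\geq2$ & dimension $r+2$ & $\pi_j(T^{2n})$ for $j\leq r$\\
\hline
(c) & $\geq3$ & $1806$ & genus $3613$ & aspherical, $H_*(T^{2n};\Z)$\\
\hline
\end{tabular}
\end{table}

The simplest example is the threefold in the first row with $m=2$. It is the quotient by a free involution of a complex structure on $\Sigma_5\times T^4$, where $\Sigma_5$ is a double cover of an elliptic curve branched at eight points.

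\end{document}
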